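\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coind}{coind}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator*{\hocolim}{hocolim}

\title[Chains of adjunctions]{On the length of chains of adjunctions in equivariant stable homotopy theory}
\author{Claude}
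\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the length of the maximal chain of adjoints through restriction from a compact Lie group to a proper closed subgroup, for spectra indexed on the trivial universe. It is $5$ in positive dimension. For a finite group it is $6$ or $7$, according to an explicit condition on the subgroup lattice. For a finite solvable group and any universe, the length is at most $7$ unless the Wirthm\"uller isomorphism holds. For non-solvable finite groups, every length $\geq 6$ occurs, and so do infinite chains without a Wirthm\"uller isomorphism.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact Lie group, $H$ a closed subgroup and $\U$ a $G$-universe. Restriction from $G$-$\U$-spectra to $H$-$\U$-spectra has a left and a right adjoint. When $\U$ is complete, the Wirthm\"uller isomorphism \cite{lms} identifies them up to a twist, and one can go on taking adjoints indefinitely. This is one case of a trichotomy of Balmer, Dell'Ambrogio and Sanders \cite{bds}: a geometric functor between rigidly compactly generated categories lies in a maximal chain of $3$, $5$ or infinitely many adjoints. Without rigidity the trichotomy can fail (see also \cite[Section 2]{sanders}), and orbits in an incomplete universe need not be dualizable.

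The chain through restriction for incomplete universes was studied by Hu, Kriz and Somberg \cite{hks}. They proved that it always has at least $4$ terms, that it has at least $6$ if $G$ is finite and $\U=\R^\infty$ is the trivial universe, and that it has at least $7$ if moreover $G$ is abelian and $H=e$. Their upper bounds are examples, notably $\Z/2<\Z/4$ for $6$ and $e<\Z/2$ for $7$. This leaves open which pairs give $7$, whether some pairs give more, and whether an infinite chain must come from a Wirthm\"uller isomorphism. We answer these questions. There are three situations.

\begin{enumerate}[label=(\Alph*)]
\item {\bf The trivial universe.} We find the exact length for all $G$ and all $H\neq G$. It is $5$ if $\dim G>0$, and $6$ or $7$ if $G$ is finite. Length $7$ forces $H$ to be a Hall subgroup. It occurs, for instance, for the trivial subgroup of every nontrivial finite group and for every Frobenius complement.

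\item {\bf Solvable groups.} For a finite solvable group and any universe, the chain is infinite if $G/H$ embeds in $\U$, and otherwise has at most $7$ terms. We also say exactly when it has $4$.

\item {\bf Non-solvable groups.} Here no bound exists. Suitable extensions of $A_5$ realize every length $\geq 6$, as well as an infinite chain in which induction is not a twist of coinduction. Together with (A) and (B), this shows that the possible lengths are exactly $4,5,6,\dots,\infty$.
\end{enumerate}

We do not give a general rule separating the lengths $5$, $6$, $7$ in (B), and groups of positive dimension are treated only in the trivial universe.

Several ingredients come from earlier work. The lower bound $6$ is due to \cite{hks}; we recover it on the way. Lemma \ref{lcoperf} is modeled on the comparison of complexes of projectives and of injectives which governs chains of adjoints for finite-dimensional algebras (cf.\ \cite{zzzz}). Lemma \ref{lposet} is a complementation argument in the style of \cite{bw}, the divisibility of M\"obius numbers in Subsection \ref{ssfifth} goes back to \cite{kt,hio}, and Lemma \ref{lnorm} is a form of Lewis's Wirthm\"uller isomorphism for incomplete universes \cite{lewis}.

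\section{The main results}

We write $\Sp^G_\U$ for the stable $\infty$-category of $G$-$\U$-spectra, which is compactly generated by the orbits, and $\map$ for mapping spectra. Suspension spectra are denoted like spaces. We write $\wt X$ for the unreduced suspension of $X$, and $E[K]$ for the classifying $K$-space of the family of proper subgroups of $K$. All functors below are exact and accessible.

\begin{lemma}[{\cite[Corollary 2.3, Lemma 2.5]{bds}}]\label{ladj}
A functor between compactly generated stable categories has a right (resp.\ left) adjoint if and only if it preserves coproducts (resp.\ products). A left adjoint preserves compact objects if and only if its right adjoint preserves coproducts.
\end{lemma}

These conditions can be read off in the derived categories, so our chains are those of \cite{hks}. A composite or wedge of two functors with $n$ successive left adjoints has $n$ successive left adjoints. By the lemma and induction, so does a retract of such a functor. The same holds on the right. Also, a functor to $\Sp$ preserving products and coproducts is $\map(P,?)$ for a compact $P$.

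Let $l$ and $r$ be the numbers of successive left and right adjoints of restriction:
$$\cdots\dashv \sL_2\dashv \sL_1=\ind_H^G\dashv \res^G_H\dashv \sR_1=\coind_H^G\dashv \sR_2\dashv\cdots.$$
The \emph{length} of the chain is $l+r+1$. Restriction preserves compact objects, so $r\geq 2$, with equality if and only if coinduction does not preserve them.

For $G$ finite, $J\leq H$ and $J\leq L\nleq H$, consider the poset of subgroups
$$\Pi(J,L)=\{M\mid J\leq M<L,\ M\nleq H\}.$$
We identify a poset with its realization; the empty poset is not acyclic. The condition which separates $6$ from $7$ is the following.

\begin{itemize}
\item[$(*)$] \emph{If $p$ is a prime and $\Pi(J,L)$ is not $\F_p$-acyclic, then every nonzero homomorphism $J\to\Z/p$ has exactly one extension to $L$.}
\end{itemize}

\begin{theorem}\label{ttriv}
Let $H$ be a proper closed subgroup of a compact Lie group $G$, and let $\U=\R^\infty$. Then $r=2$, and
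$$l=\begin{cases}2&\text{if }\dim G>0,\\ 3&\text{if $G$ is finite and $(*)$ fails,}\\ 4&\text{if $G$ is finite and $(*)$ holds.}\end{cases}$$
\end{theorem}

\begin{corollary}\label{chall}
For $G$ finite, $H\neq G$ and $\U=\R^\infty$, length $7$ implies that $|H|$ is prime to $[G:H]$. The converse holds if $H$ is a direct factor of $G$ or a Frobenius complement. In particular it holds if $H=e$, and it holds if $G$ is nilpotent.
\end{corollary}

If $G$ is finite and $G/H$ embeds in $\U$, then $\ind_H^G\simeq\coind_H^G$ (\cite[II.6]{lms}, \cite{may}), so $l=r=\infty$.

\begin{theorem}\label{tsolv}
Let $G$ be finite, let $N$ be the kernel of its action on $\U$, and suppose that $G/H$ does not embed in $\U$.

(a) If $N\nleq H$, then $r=2$ and $l\leq 4$. If $H<N$, then $l$ is the number given by Theorem \ref{ttriv} for the pair $H<N$.

(b) If $G/N$ is solvable, then $r=2$ and $l\leq 4$. Moreover, $l=1$ if and only if there is a subgroup $L$ with $L\cap N\leq H$ such that $L/(L\cap H)$ does not embed $L$-equivariantly in $\U$. In particular, $l=1$ if $N\leq H$.
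\end{theorem}

\begin{theorem}\label{tlong}
For every $\ell\in\{6,7,8,\dots\}\cup\{\infty\}$, there are a finite group $G$, a subgroup $H$, and a universe in which $G/H$ does not embed, such that the chain has length exactly $\ell$.
\end{theorem}

Theorem \ref{ttriv} is proved in Subsections \ref{ssright}--\ref{sslie}, where $\U=\R^\infty$, and the other two theorems in Subsections \ref{ssuniv} and \ref{sslong}. We use throughout the notion of a \emph{perfect} spectrum with an action of a finite group, which is recalled in the Appendix.

\subsection{The right adjoints}\label{ssright}

The category $\Sp^G_{\R^\infty}$ is that of presheaves of spectra $G/K\mapsto X^K$ on the orbit category of $G$. Limits and colimits are formed objectwise. Induction is a left Kan extension:
\begin{equation}\label{eind}
(\sL_1Y)^K=\hocolim_{gH\in (G/H)^K}Y^{g^{-1}Kg}.
\end{equation}
This is the colimit of a local system over a closed manifold, so $\sL_1$ preserves products and $l\geq 2$.

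To prove $r=2$, put $Z=G/H$. We show that $X=\sR_1S=F(Z_+,S)$ is not compact. Note that $X^K$ is the Spanier--Whitehead dual of $(Z/K)_+$.

Some element of prime power order $p^a$ lies outside $H$. If $\dim Z>0$ we can take $p=2$, because some circle in $G$ is not contained in $H$. Among the subgroups of the cyclic group it generates, let $J$ be the smallest one acting nontrivially on $Z$. Let $K<J$ have index $p$, and put $C=J/K$.

Suppose $X$ is compact. By Lemma \ref{lperf}(d) and duality, the cofiber of $Z_+\to (Z/C)_+$ is perfect over $C$. So is the cofiber of $Z^C_+\to Z_+$, hence so is the cofiber of the composite $Z^C_+\to (Z/C)_+$. The action on this last cofiber is trivial, so it is $\F_p$-acyclic by Lemma \ref{lperf}(b). But its cohomology is the compactly supported cohomology of the nonempty $\F_p$-orientable manifold $(Z\smallsetminus Z^C)/C$, which is nonzero in the top degree. Thus $r=2$.

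\subsection{The fourth left adjoint for finite groups}\label{ssfourth}

Let $G$ be finite and put $W_GK=N_G(K)/K$. Call $X\in\Sp^G_{\R^\infty}$ \emph{coperfect} if $X^K$ is perfect over $W_GK$ for every $K$.

\begin{lemma}\label{lcoperf}
Let $G,G'$ be finite, let $F:\Sp^G_{\R^\infty}\to\Sp^{G'}_{\R^\infty}$ preserve products and coproducts, and let $F'$ be its left adjoint. Then $F'$ preserves products if and only if $F$ preserves coperfect objects.
\end{lemma}

\begin{proof}
Let $\Psi:\Sp^G_{\R^\infty}\to\Sp$ preserve coproducts and compact objects. Its right adjoint preserves coproducts, so it has the form $X\wedge ?$, and $X^K$ is the dual of the finite spectrum $\Psi(G/K_+)$. We claim that $\Psi$ preserves products if and only if $X$ is coperfect.

For a spectrum $M$ with an action of $W=W_GK$, put $\Delta_K M=(G/K_+\wedge M)_{hW}$. Since $W$ acts freely on each finite set $(G/K)^J$, the functor $\Delta_K$ preserves products. We have $\Psi\Delta_KM=(\Psi(G/K_+)\wedge M)_{hW}$. By Lemma \ref{lperf}(a), $\Psi\Delta_K$ preserves products exactly when $X^K$ is perfect. This proves one direction of the claim.

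For the other, list the conjugacy classes of subgroups $K_1,\dots,K_m$ by non-increasing order, and set
$$Y_0=Y,\qquad Y_i=\cof\big(\Delta_{K_i}(Y_{i-1}^{K_i})\to Y_{i-1}\big).$$
Then $Y\mapsto Y_i$ preserves products, and $Y_i$ vanishes at $K_1,\dots,K_i$, so $Y_m=0$. Hence $\Psi$ is a finite extension of the functors $Y\mapsto\Psi\Delta_{K_i}(Y_{i-1}^{K_i})$, and the claim follows.

Every coperfect $X$ arises from some $\Psi$, because $X\wedge ?$ preserves products and coproducts. The functor $\Psi F'$ preserves coproducts and compact objects, and its right adjoint is $F(X)\wedge ?$. If $F'$ preserves products, the claim shows that $F(X)$ is coperfect. For the converse, apply the claim to the functors $\Psi=(?)^K$, which detect products.
\end{proof}

By \eqref{eind}, $(\sL_1Y)^K$ is a wedge of $W_GK$-spectra induced from the $W_H(g^{-1}Kg)$-spectra $Y^{g^{-1}Kg}$. So $\sL_1$ preserves coperfect objects, and $\sL_3$ exists. By the lemma, $\sL_4$ exists if and only if $\sL_2$ preserves coperfect objects.

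\begin{lemma}\label{lformula}
For $K\leq H$ there is a natural $W_HK$-equivariant equivalence
$$(\sL_2X)^K\simeq\cof\Big(\hocolim_{K\leq M\nleq H}X^M\to X^K\Big).$$
\end{lemma}

\begin{proof}
For a $G$-orbit $O$, let $\Lambda O_+$ be the based $H$-set obtained from $O_+$ by collapsing all points whose stabilizer in $G$ is not contained in $H$. This is functorial in $O$, and extends to a colimit-preserving functor $\Lambda:\Sp^G_{\R^\infty}\to\Sp^H_{\R^\infty}$. For an $H$-orbit $O'$, collapsing the complement of $O'$ in $G\times_HO'$ gives a natural map $\Lambda\sL_1O'_+\to O'_+$. It extends to a transformation $\Lambda\sL_1\to\mathrm{Id}$, and so induces
$$\map(X,\sL_1Y)\to\map(\Lambda X,Y).$$
It suffices to check that this is an equivalence for $X=O_+$ and then, as both sides preserve colimits in $Y$, for $Y=O'_+$. Now $\Lambda O_+=\bigvee_f f^{-1}(eH)_+$, where $f$ runs over the $G$-maps $O\to G/H$. A $G$-map $O\to G\times_HO'$ is the same as such an $f$ together with an $H$-map $f^{-1}(eH)\to O'$. Our map is therefore the inclusion of a finite wedge into the product. Hence $\Lambda=\sL_2$.

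Both sides of the asserted formula preserve colimits. For $X=O_+$, the homotopy colimit is the set of $x\in O^K$ with $G_x\nleq H$, since for such an $x$ the poset of $M$ with $K\leq M\leq G_x$, $M\nleq H$ has a greatest element. This identification is natural in $O$ and equivariant.
\end{proof}

Let $C_L$ be the presheaf $O\mapsto \mathrm{Iso}(O,G/L)_+$. It is free of rank one over $W_GL$ at $L$, and vanishes at subgroups not conjugate to $L$. Filtering by families shows that the $C_L$ generate the coperfect objects as a thick subcategory. On the subgroups containing $K$, the diagram $M\mapsto C_L^M$ is the wedge, over $x\in(G/L)^K$, of the diagrams which are $S^0$ at $M=G_x$ and trivial elsewhere. So Lemma \ref{lformula} presents $(\sL_2C_L)^K$ as the finite $W_HK$-complex
\begin{equation}\label{ecl}
(\sL_2C_L)^K\simeq\bigvee_{G_x=K}S^0\ \vee\bigvee_{K\leq G_x\nleq H}\Sigma\,\wt{\Pi(K,G_x)}\qquad(x\in G/L).
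\end{equation}
The group permutes the points $x$, freely in the first wedge, and acts on the posets by conjugation. By Lemma \ref{lperf}(c), $\sL_4$ exists if and only if the fixed poset $\Pi(K,L)^J$ is $\F_p$-acyclic whenever $K\lhd J\leq H$, the index $p=[J:K]$ is prime, and $J\leq L\nleq H$. The next lemma shows that this is equivalent to $(*)$.

\begin{lemma}\label{lposet}
In this situation, fix a homomorphism $J\to\Z/p$ with kernel $K$, and let $c$ be the number of its extensions to $L$. Then $\Pi(K,L)^J$ is homotopy equivalent to the join of $\Pi(J,L)$ with a set of $c$ points. In particular, it is $\F_p$-acyclic if and only if $c=1$ or $\Pi(J,L)$ is $\F_p$-acyclic.
\end{lemma}

\begin{proof}
An element $M\in\Pi(K,L)^J$ satisfies $MJ=L$ if and only if it is normal of index $p$ in $L$ with $M\cap J=K$. Every subgroup with the latter properties lies in $\Pi(K,L)^J$. So there are $c$ such elements, and they are maximal.

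Let $\Pi'$ be the poset of the remaining elements. The map $E\mapsto EJ\geq E$ is a deformation retraction of $\Pi'$ onto $\Pi(J,L)$. If $M$ is one of the $c$ removed elements, this map sends $\{E\in\Pi'\mid E<M\}$ isomorphically onto $\Pi(J,L)$, with inverse $E\mapsto E\cap M$. Thus $\Pi(K,L)^J$ is obtained from $\Pi'$ by attaching $c$ cones, each along a homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{chall}, given Theorem \ref{ttriv}]
Suppose $p$ divides both $|H|$ and $[G:H]$. Let $J$ be a Sylow $p$-subgroup of $H$, and let $L$ be a $p$-group containing $J$ with index $p$. Then $\Pi(J,L)$ is empty. Any extension of a homomorphism $J\to\Z/p$ can be changed by adding $L\to L/J\cong\Z/p$, so $(*)$ fails. Thus $(*)$ implies that $H$ is a Hall subgroup; this step does not use Theorem \ref{ttriv}.

In the converse cases, $H$ has a normal complement $M$ of coprime order, and each subgroup $L$ meeting $H$ nontrivially equals $(L\cap M)(L\cap H)$. For a Frobenius complement, this follows from the Schur--Zassenhaus theorem: $L\cap H$ lies in a complement to $L\cap M$ in $L$, that complement lies in a conjugate of $H$, and distinct conjugates meet trivially. Now let $e\neq J\leq H$ and $J\leq L\nleq H$. If $J<L\cap H$, then $E\geq (E\cap M)J\leq (L\cap M)J$ contracts $\Pi(J,L)$. If $J=L\cap H$, extensions exist and are unique by coprimality.
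\end{proof}

\noindent{\bf Comment:} Condition $(*)$ does not force a normal complement. Take $G=SL_2(\F_7)$ and $|H|=3$, and let $H<L$. If $4$ divides $|L|$, the center of $G$ lies in every maximal subgroup of $L$, so $\Pi(H,L)$ is contractible. Otherwise $|L|$ divides $42$ and $L$ has a normal $3$-complement. So $(*)$ holds, although $G$ is perfect.

\subsection{There is no fifth left adjoint}\label{ssfifth}

Let $G$ be finite and assume $(*)$. As $H$ is a proper Hall subgroup, some prime $p$ divides $|G|$ but not $|H|$. By Lemma \ref{lcoperf}, it suffices to find a coperfect object whose image under $\sL_3$ is not coperfect.

Let $t_G$ be the value on $S$ of the third left adjoint of $\res^G_e$. It is compact, and $\sL_3t_H\simeq t_G$ because adjoints compose. Write $X/p$ for the cofiber of $p:X\to X$. Each $(t_H/p)^K$ is a finite spectrum on which $|H|$ is invertible, hence a retract of $(W_HK)_+\wedge(t_H/p)^K$. So $t_H/p$ is coperfect. We show that $t_G/p$ is not.

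By Lemma \ref{lformula}, $t_G$ corepresents $X\mapsto\cof(\hocolim_{M\neq e}X^M\to X^e)$. The skeletal filtration shows that $t_G$ is built from one cell $\Sigma^{-s}(G/M_s)_+$ for each chain $e=M_0<\dots<M_s$. Let $\mu$ be the M\"obius function of the subgroup lattice, so that $\mu(e,L)$ is the alternating count of chains from $e$ to $L$. The Euler characteristic of $t_G^K$ is
$$\sum_L\mu(e,L)\,|(G/L)^K|=|G|\,\psi(K),\qquad \psi(K)=\sum_{L\geq K}\frac{\mu(e,L)}{|L|}.$$
By M\"obius inversion,
\begin{equation}\label{emob}
\frac{\mu(e,K)}{|K|}=\sum_{L\geq K}\mu(K,L)\,\psi(L).
\end{equation}

Suppose $t_G/p$ is coperfect. If $K$ has a normal subgroup of index $p$, then $t_G^K$ is $\F_p$-acyclic by Lemma \ref{lperf}(b),(d). Hence $\psi(K)=0$.

If $K$ has no such subgroup, then $\mu(e,K)/|K|\in\Z_{(p)}$. To see this, we may assume that a Sylow $p$-subgroup $P$ of $K$ is nontrivial. It acts by conjugation on the poset of proper nontrivial subgroups of $K$, whose reduced Euler characteristic is $\mu(e,K)$. For $e\neq Q\leq P$, the $Q$-fixed poset is contracted by $M\leq MQ\geq Q$. Here $MQ\neq K$, since otherwise $K/M$ would be a nontrivial $p$-group. So the singular set of $P$ is acyclic, and $|P|$ divides $\mu(e,K)$.

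Descending induction using \eqref{emob} now gives $\psi(K)\in\Z_{(p)}$ for all $K$. But for $|K|=p$ the left side of \eqref{emob} is $-1/p$. This contradiction proves Theorem \ref{ttriv} for finite groups.

\subsection{Groups of positive dimension}\label{sslie}

Let $\dim G>0$, and suppose that $\sL_3$ exists. Then $X\mapsto(\sL_2X)^e$ is corepresented by a compact object, which lies in the thick subcategory generated by finitely many orbits. For a finite subgroup $L$, put $X_L=\ind_L^G\wt{E[L]}$. By \eqref{eind}, $X_L$ vanishes at all subgroups not conjugate to $L$. Hence
\begin{equation}\label{evan}
(\sL_2X_L)^e=0\quad\text{whenever $|L|$ is sufficiently large.}
\end{equation}
We contradict this in two cases.

\medskip\noindent
\emph{Case 1: $\dim H<\dim G$.} Take a circle not contained in $H$, and in it a subgroup $L\nleq H$ of large odd prime order. Let $k$ be the mod $2$ Eilenberg--Mac Lane spectrum with trivial action, and put $Y=F(EH_+,k)$ and $A=\sL_1Y$. By \eqref{evan},
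$$0=\map(\sL_2X_L,Y)=\map(X_L,A)=\fib\big(A^L\to(A^e)^{hL}\big).$$
The group $L$ has odd order and lies in a connected group, so $(A^e)^{hL}\simeq A^e$. Also $Y^{L'}\simeq Y^e=k$ for every $L'\leq H$ of odd order. By \eqref{eind}, the inclusion $(G/H)^L\subseteq G/H$ is therefore an isomorphism on mod $2$ homology. This is impossible: $eH$ is not fixed, so the fundamental class of its component is not in the image.

\medskip\noindent
\emph{Case 2: $H$ has finite index.} Let $L\nleq H$ be finite, and put $L'=L\cap H$. By the double coset formula, $\ind_{L'}^L\res^H_{L'}$ is a retract of $\res^G_L\ind_H^G$. Take left adjoints and apply \eqref{ecl} to the pair $L'<L$. We find that $(\sL_2X_L)^e$ has the retract
\begin{equation}\label{eretr}
H_+\wedge_{L'}\Sigma\,\wt{\Pi(e,L)}.
\end{equation}
Let $T$ be a maximal torus. It lies in $H$, and $N_G(T)$ meets every component of $G$. So there is $g\in N_G(T)\smallsetminus H$ of prime power order $q^a$ with $g^q\in H$.

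If $g$ centralizes $T$, take $L=\langle gt\rangle$, where $t\in T$ has order $q^b$ with $b>a$ large. Then $\Pi(e,L)$ is empty, and \eqref{eretr} is $\Sigma(H/L')_+\neq 0$.

Otherwise, for every large prime $p$ the $p$-torsion of $T$ contains a nontrivial irreducible $\langle g\rangle$-module $V$. Take $L=V\rtimes\langle g\rangle$. Then $\Pi(e,L)$ is the discrete set of conjugates of $\langle g\rangle$, which is $L'/\langle g^q\rangle$ as an $L'$-set. So \eqref{eretr} is the suspended cofiber of $H/\langle g^q\rangle\to H/L'$. This is a covering of closed oriented manifolds with $|V|>1$ sheets, hence not a homology isomorphism.

Both cases contradict \eqref{evan}. Thus $l=2$, which completes the proof of Theorem \ref{ttriv}.

\subsection{Arbitrary universes}\label{ssuniv}

From now on $G$ is finite. Let $\ov K$ be the subgroup of $G$ fixing $\U^K$ pointwise, and call $K$ \emph{admissible} if $\ov K=K$. This means that $G/K$ embeds in $\U$. More generally, $K\leq L$ is admissible in $L$ if and only if $\ov K\cap L=K$. Admissibility is transitive, and $\ov e=N$.

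Suppose a family $\sF$ of subgroups of a subgroup $H$ contains $\ov K$ whenever it contains $K$. Then $E\sF$ can be built from orbits $H/A$ with $A\in\sF$ admissible. Indeed, the admissible members of $\sF$ containing a given $K\in\sF$ form a poset with least element $\ov K$.

In any universe there is a norm map $\ind_H^G\to\coind_H^G$, adjoint to the projection onto the identity double coset. It is compatible with transitivity and with the double coset formula, and it is an equivalence when $H$ is admissible. Let $\Theta$ be its cofiber. For $L\leq G$, put
$$\sF_L=\{K\leq L\cap H\mid \ov K\cap L\leq H\}.$$

\begin{lemma}\label{lnorm}
The norm is an equivalence on $(E\sF_G)_+\wedge Y$, and there is a natural equivalence
$$(\Theta Y)^L\simeq\bigvee_{LgH}\big(\wt{E\sF_{L^g}}\wedge Y\big)^{L^g\cap H},\qquad L^g=g^{-1}Lg.$$
\end{lemma}

\begin{proof}
By transitivity, the norm is an equivalence on spectra induced from subgroups of $H$ which are admissible in $G$. Its source and target preserve colimits, which gives the first statement.

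For the second, the double coset formula reduces us to $L=G$. It then suffices to show that $X=\ind_H^G(\wt{E\sF_G}\wedge Y)$ has $X^G=0$. For admissible $A$, the geometric fixed points $\Phi^AX$ are a wedge of spectra $\Phi^{A^g}(\wt{E\sF_G}\wedge Y)$ with $A^g\leq H$. These vanish, as $A^g\in\sF_G$. By Lemma \ref{lgeom}(a) and induction on $|A|$, we get $X^A=0$ for all admissible $A$, including $G$.
\end{proof}

\begin{lemma}\label{lcyclic}
Let $\sF$ be a family of subgroups of $G$ closed under $K\mapsto\ov K$. Suppose that $\Psi=(\wt{E\sF}\wedge ?)^G$ preserves products. If $K\in\sF$ is normal of prime index in $J$, then $J\in\sF$.
\end{lemma}

\begin{proof}
Write $\Psi=\map(P,?)$ with $P$ compact. For admissible $A\in\sF$, the functor $\Psi$ vanishes on the image of $\coind_A^G\simeq\ind_A^G$, so $\res^G_AP=0$. Hence $\Phi^KP=0$.

Suppose $J\notin\sF$. For a spectrum $M$, the object $X=\coind_J^G(\wt{E[J]}\wedge M)$ restricts to zero on the members of $\sF$. Therefore
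$$\map(\Phi^JP,M)\simeq\map(P,X)\simeq X^G\simeq M,$$
naturally in $M$. So $\Phi^JP\simeq S$, contrary to Lemma \ref{lgeom}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{tsolv}]
(a) The functors $\res^G_N$, $\ind_N^G$ and $\res^H_{N\cap H}$ have infinitely many adjoints on both sides. The functor $\res^N_{N\cap H}$ is a retract of
$$\res^G_{N\cap H}\ind_N^G=\res^H_{N\cap H}\res^G_H\ind_N^G,$$
so it has at least as many adjoints on each side as $\res^G_H$. Since $\U$ is a trivial $N$-universe, Theorem \ref{ttriv} gives the bounds. If $H<N$, the factorization $\res^G_H=\res^N_H\res^G_N$ gives the reverse inequalities.

(b) By Lemma \ref{lnorm}, $\ind_H^G$ preserves products if and only if all the functors $(\wt{E\sF_L}\wedge ?)^{L\cap H}$ do. We may test this on $(L\cap H)$-spectra, since the identity is a retract of $\res^H_{L\cap H}\coind_{L\cap H}^H$.

If $L\cap N\nleq H$, then $\sF_L$ is empty. If $L\cap H$ is admissible in $L$, then $\sF_L$ consists of all subgroups of $L\cap H$. In both cases products are preserved. In the remaining case, $\sF_L$ contains $L\cap N$ but not $L\cap H$. The quotient of these two groups is solvable, so Lemma \ref{lcyclic}, applied to the group $L\cap H$, shows that products are not preserved. This proves the criterion for $l=1$. If $N\leq H$, it is met by $L=G$.

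In view of (a), it remains to prove $r=2$ when $N\leq H$. Choose $L$ of least order such that $L\cap H$ is not admissible in $L$. Then $L\nleq N$, so $L$ has a normal subgroup $K$ of prime index. The spectrum $\coind_{L\cap H}^LS$ is a retract of $\res^G_L\coind_H^GS$, and we show that it is not compact. For this we may replace $(G,H)$ by $(L,L\cap H)$.

By minimality and Lemma \ref{lnorm}, $\Theta S$ vanishes on all proper subgroups of $G$. Thus $\Phi^K\Theta S=0$ and $\Phi^G\Theta S\simeq(\wt{E\sF_G})^H$. Let $A<H$ be admissible in $H$. Then $A=\ov A\cap H$ and $\ov A\neq G$. By minimality $A$ is admissible in $\ov A$, hence in $G$, so $A\in\sF_G$. Since $H\notin\sF_G$, Lemma \ref{lgeom}(a) gives $(\wt{E\sF_G})^H\simeq S$. By Lemma \ref{lgeom}(b), $\Theta S$ is not compact. As $\ind_H^GS$ is compact, $\coind_H^GS$ is not.
\end{proof}

\subsection{Chains of every length}\label{sslong}

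We now prove Theorem \ref{tlong}. Let $I=A_5$ and fix $n\geq 1$. Since $5$ is a square modulo $11$, a $3$-dimensional irreducible representation of $I$ is realized on $\Z_{11}^3$. Let $V=(\Z/11^n)^3$ be its reduction. The reduction modulo $11$ is irreducible even over $A_4$. So the only $A_4$-submodules of $V$ are $V_i=11^{n-i}V$, for $0\leq i\leq n$. Let $\Gamma$ be either trivial or $\Z/7$, and put
$$G=(V\rtimes I)\times\Gamma,\qquad H=I\times\Gamma,\qquad B=(V\rtimes A_4)\times\Gamma.$$
By coprimality, every subgroup of $G$ has the form $K\times\Gamma'$ with $K\leq V\rtimes I$ and $\Gamma'\leq\Gamma$. By the Schur--Zassenhaus theorem, the non-solvable ones are the conjugates of the groups $V_iI\times\Gamma'$.

Let $\U$ be generated by the trivial representation and all representations with no nonzero vector fixed by $I$ and none fixed by $B$. For $\Gamma=e$, we also consider the larger universe $\U_\infty$ obtained by dropping the condition on $B$. In both universes $\ov H=G$.

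\begin{lemma}\label{lexample}
(a) The subgroups $K$ with $\ov K=G$ are the non-solvable subgroups and, in the case of $\U$, the conjugates of $B$.

(b) For every maximal subgroup $T<I$, the group $T\times\Gamma$ is admissible in $G$.
\end{lemma}

\begin{proof}
Let $h\in I$ have order $5$, and let $\xi$ be a nontrivial $h$-invariant character of $V$. Extend $\xi$ to $V\langle h\rangle\times\Gamma$ so that it is nontrivial on $h$ and trivial on $\Gamma$, and induce to $G$. The resulting representation $U(h,\xi)$ has no nonzero $V$-fixed or $I$-fixed vectors, so it occurs in $\U$. If $T<I$ and $h\notin T$, the vector $w=\sum_{t\in T}t\otimes 1$ is nonzero and fixed by $T\times\Gamma$. An element $v\in V$ can fix $w$ only if $\xi(v)=1$.

(a) The listed subgroups clearly satisfy $\ov K=G$. For any other subgroup $K\times\Gamma'$, we exhibit a representation in the universe which has a nonzero vector fixed by that subgroup but none fixed by $G$.

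If the image of $K$ in $I$ is not conjugate to $A_4$, it lies in a dihedral group of order $4$, $6$ or $10$. Each of these fixes a nonzero vector in the $5$-dimensional irreducible representation of $I$, whereas $A_4$ does not. If the image is $A_4$ and $V\nleq K$, then $K$ is conjugate into $V_{n-1}A_4$, and we use $U(h,\xi)$ with $\xi$ of order $11$. Finally, let $K=VA_4$. We use the $4$-dimensional irreducible representation of $I$, itself in the case of $\U_\infty$, and tensored with a nontrivial character of $\Gamma$ if $\Gamma'\neq\Gamma$.

(b) For each of the six Sylow $5$-subgroups of $I$, the invariant characters of $V$ form a cyclic group of order $11^n$. Any five of these cyclic groups generate the character group. This can be checked modulo $11$, where they become six lines spanning a $3$-dimensional space. The lines are distinct, since two Sylow $5$-subgroups generate $I$. If five of them lay in a plane, then by transitivity any five would, and these planes would all coincide.

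The group $T$ contains at most one Sylow $5$-subgroup. The vectors $w$ therefore show that $\ov{T\times\Gamma}$ meets $V$ trivially. By (a), this group is solvable, so its image in $I$ is $T$. Hence it equals $T\times\Gamma$.
\end{proof}

We first treat $\U$. Let $\sF=\{K\mid\ov K\neq G\}$. Let $\sD\subseteq\Sp^G_\U$ consist of the spectra which restrict to zero on the members of $\sF$, and let $j=\wt{E\sF}\wedge ?$ be the left adjoint of its inclusion. For $K\notin\sF$, every proper subgroup admissible in $K$ belongs to $\sF$. So $(jX)^K\simeq\Phi^KX$ by Lemma \ref{lgeom}(a). Thus the $j(G/K_+)$, $K\notin\sF$, are compact generators of $\sD$, and the mapping spectra between them are the suspension spectra of the sets of $G$-maps. Hence $\sD$ is the category of presheaves of spectra on these orbits.

In the same way, the category $\sE\subseteq\Sp^H_\U$ of spectra vanishing on all solvable subgroups is equivalent to $\Sp^\Gamma_{\R^\infty}$. The group $V_iI$ has one fixed point on $VI/V_{i'}I$ if $i\leq i'$, and none otherwise. Also $B$ is self-normalizing and maximal. So $\sD$ is the category of diagrams in $\sE$
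\begin{equation}\label{ediag}
X_0\leftarrow X_1\leftarrow\dots\leftarrow X_n\rightarrow X_B
\end{equation}
such that $X_B$ vanishes at proper subgroups of $\Gamma$. For a $G$-spectrum $X$, the diagram $jX$ has $X_i^{\Gamma'}=\Phi^{V_iI\times\Gamma'}X$ and $X_B^\Gamma=\Phi^BX$.

There is a finite acyclic $2$-dimensional $I$-complex $Z$ without fixed points \cite{fr}. The fixed set of a solvable group acting on an acyclic $2$-complex is acyclic (see \cite[Section 4]{os}), so $Z^T$ is acyclic for all $T<I$. Let $G$ act on $Z$ through $I$. The spectra $\wt Z\wedge G/K_+$, for $K$ non-solvable, are compact in $\Sp^G_\U$, and they generate the localizing subcategory of diagrams with $X_B=0$. They admit no nonzero maps to $E\sF_+\wedge X$, which is built from objects in the images of $\ind_A^G\simeq\coind_A^G$ with $A\in\sF$ admissible. Consequently,
\begin{equation}\label{eorth}
\map(P,X)\simeq\map(P,jX)\quad\text{for all $X$ and all $P\in\sD$ with $P_B=0$.}
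\end{equation}

By Lemma \ref{lexample}(b), $\sF_G$ is the family of solvable subgroups of $H$. The argument just given, applied to $H$, shows that the isotropy separation sequence for $\sF_G$ splits naturally, and that $\Sp^H_\U\simeq\sE'\times\sE$ with $\sE'=(E\sF_G)_+\wedge\Sp^H_\U$. By Lemma \ref{lnorm}, induction and coinduction agree on $\sE'$. So the $\sE'$-component of $\res^G_H$ has infinitely many adjoints on both sides. Therefore $l$ and $r$ are the numbers of adjoints of the $\sE$-component, which is $X\mapsto X_0$.

For $M\in\sE$, let $c_i(M)$ be the diagram with $M$ in position $i$ and zero elsewhere. Let $u(M)$ be constant at $M$ in positions $0,\dots,n$, and zero at $B$. For a $G$-spectrum $X$, put
$$d_0X=X_0,\qquad d_iX=\fib(X_i\to X_{i-1})\quad(i\geq 1),\qquad vX=\fib(X_n\to X_B).$$
In the category of diagrams \eqref{ediag}, we have $c_i\dashv d_i$ and $\Sigma d_{i+1}\dashv c_i$ for $i<n$, and $d_0\dashv u\dashv v$. By \eqref{eorth}, these remain adjunctions between $\sE$ and $\Sp^G_\U$. Up to suspensions, we obtain the chain
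\begin{equation}\label{echain}
d_n\dashv c_{n-1}\dashv d_{n-1}\dashv\dots\dashv d_1\dashv c_0\dashv d_0\dashv u\dashv v.
\end{equation}

If $d_n$ preserved products, then so would $X\mapsto X_n$, being an extension of $d_0,\dots,d_n$. Hence so would $\Phi^G=(\wt{E\sF}\wedge ?)^G$. This contradicts Lemma \ref{lcyclic}, since $B\notin\sF$ has a normal subgroup $B'\in\sF$ of index $3$. So $l=2n$. On the other side, $v$ preserves coproducts, so $r\geq 3$.

If $\Gamma=\Z/7$, then $vS=\fib(S\to\wt{E\Gamma})=E\Gamma_+$, which is not compact by Lemma \ref{lperf}(b),(d). So $r=3$, and the length is $2n+4$.

If $\Gamma=e$, the right adjoint of $v$ is $\Sigma c_B$, where $c_B(M)$ has $M$ in position $B$ and zero elsewhere. It preserves coproducts. But $c_B(S)$ is not compact in $\Sp^G_\U$, by Lemma \ref{lgeom}(b) applied to $B'\lhd B$. So $r=4$, and the length is $2n+5$.

Finally, consider $\U_\infty$. The same analysis applies with the position $B$ deleted, and \eqref{eorth} holds for all $P\in\sD$. Now $vX=X_n$, and $v\dashv c_n\dashv d_n$. Thus \eqref{echain} closes up into a cycle, up to suspensions, and $l=r=\infty$. Here $\Phi^G$ vanishes on every induced spectrum, but not on $\coind_H^G\wt Z=u(S)$. So coinduction is not induction precomposed with any twist. This completes the proof of Theorem \ref{tlong}.

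\section{Appendix}

The two lemmas below are standard. We include proofs in the form in which they were used.

A spectrum with an action of a finite group $W$ is \emph{perfect} if it lies in the thick subcategory of $\mathrm{Fun}(BW,\Sp)$ generated by $W_+$, that is, if it is compact there. Perfect objects are preserved by restriction, induction and Spanier--Whitehead duality.

\begin{lemma}\label{lperf}
(a) The functor $M\mapsto(T\wedge M)_{hW}$ preserves products if and only if $T$ is perfect.

(b) If a spectrum with trivial $\Z/p$-action is perfect, it is $\F_p$-acyclic.

(c) A finite based $W$-CW complex $T$ is perfect if and only if $T^C$ is $\F_p$-acyclic for every prime $p$ and every subgroup $C$ of order $p$.

(d) Let $X\in\Sp^G_{\R^\infty}$ be compact, and let $K\lhd J$ be finite subgroups of $G$ with $[J:K]$ prime. Then the cofiber of $X^J\to X^K$ is perfect over $J/K$.
\end{lemma}

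\begin{proof}
(a) Sufficiency reduces to $T=W_+$. Conversely, if the functor preserves products, it is $\map(P,?)$ with $P$ perfect. Then $T\simeq\map(P,W_+)$ is perfect.

(b) The homotopy orbits $B\Z/p_+\wedge T$ form a finite spectrum, so their mod $p$ homology is bounded.

(c) Necessity follows from (b), because $T/T^C$ is a finite free $C$-complex. Conversely, let $P$ be a nontrivial $p$-subgroup. By Smith's theorem, $T^Q$ is $\F_p$-acyclic for all $e\neq Q\leq P$, and hence so is the union of these sets. So the Tate cohomology of $P$ with coefficients in the reduced chains of $T$ vanishes. Attach finitely many free cells to obtain $T'$ whose homology is a single finitely generated $\Z$-free module in a large degree $d$. This module is cohomologically trivial, hence projective by Rim's theorem \cite{rim}. So $T'$ is a retract of a finite wedge of copies of $\Sigma^dW_+$, and $T$ is perfect.

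(d) This is clear for finite $J$-CW complexes, and it passes to the thick subcategory they generate.
\end{proof}

In any universe, geometric fixed points are given by $\Phi^KX=(\wt{E[K]}\wedge X)^K$. They preserve colimits and smash products, commute with suspension spectra and with enlarging the universe, and on $K$-spectra have the right adjoint $M\mapsto\wt{E[K]}\wedge M$ (see \cite[II.9]{lms} and \cite[Section 2]{hks}).

\begin{lemma}\label{lgeom}
Let $G$ be finite and $X\in\Sp^G_\U$.

(a) If $X^A=0$ for every proper admissible subgroup $A$, then $X^G\simeq\Phi^GX$.

(b) If $X$ is compact and $K\lhd J$ has prime index $p$, then the Euler characteristics of $\Phi^KX$ and $\Phi^JX$ are congruent modulo $p$.
\end{lemma}

\begin{proof}
(a) Let $\sF=\{K\mid\ov K\neq G\}$. The spectrum $(E\sF_+\wedge X)^G$ is built from the spectra $(G/A_+\wedge X)^G\simeq X^A$ with $A$ proper and admissible, so it vanishes. For a finite-dimensional representation $U\subset\U$, all isotropy groups of $U\smallsetminus U^G$ lie in $\sF$. Representing $X$ by a prespectrum $(X_U)$, we get
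$$\pi^G_m(\wt{E\sF}\wedge X)=\operatorname*{colim}_U\,[S^{m+U^G},X_U^G]=\pi_m\Phi^GX.$$

(b) Enlarging the universe, we may assume it is complete. Then $X$ is dualizable, and its Euler characteristic as a $J$-spectrum lies in $\pi_0^JS$, the Burnside ring of $J$ \cite[Chapter V]{lms}. The two numbers are the marks of this element at $K$ and $J$. These are congruent for every finite $J$-set.
\end{proof}

\end{document}
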